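# A short proof of the multicommodity flow theorem for measures, with no overload

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved that a demand measure on a standard Borel space can be routed with arbitrarily small overload of a capacity measure if and only if every "metrical linear functional" is at least as large on the capacity as on the demand. We give a short proof. Necessity is one application of the triangle inequality. Sufficiency is one Hahn–Banach extension followed by a disintegration. The proof also shows that no overload is needed and that it suffices to test ordinary pseudometrics. Lovász's conjecture on representing metrical functionals by pseudometrics follows as a corollary.

## 1. Definitions and results

Let $J$ be a standard Borel space. Write $M(J^n)$ for the finite signed Borel measures on $J^n$, with the total variation norm, and $M_+(J^n)$ for the nonnegative ones. We write $\mu(f)=\int f\,d\mu$. Superscripts denote marginals: for example, $\kappa^{13}$ is the marginal of $\kappa$ on coordinates 1 and 3. For $\mu\in M(J^2)$, let $\mu^*$ be its image under $(x,y)\mapsto(y,x)$. We call $\mu$ *symmetric* if $\mu^*=\mu$.

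The following definitions are from Lovász [6].

A *unit $s$–$t$ flow* is a measure $\varphi\in M_+(J^2)$ with $\varphi^1-\varphi^2=\delta_s-\delta_t$. A *multicommodity flow* $F$ for a demand $\sigma\in M_+(J^2)$ is a family of unit $s$–$t$ flows $\varphi_{st}$, one for each $(s,t)\in J^2$, such that $\varphi_{st}(T)$ is Borel in $(s,t)$ for every Borel $T\subseteq J^2$. Its *load* is the measure
$$\varphi_F(T)=\int\varphi_{st}(T)\,d\sigma(s,t).$$
Its *overload* over a capacity $\psi\in M_+(J^2)$ is $\|(\varphi_F-\psi)_+\|$, taken to be infinite if $\varphi_F$ is infinite.

A bounded linear functional $D$ on $M(J^2)$ is *metrical* if

- (a) $D(\mu)=0$ whenever $\mu$ is concentrated on the diagonal;
- (b) $D(\mu^*)=D(\mu)$ for all $\mu$;
- (c) $D(\kappa^{13})\le D(\kappa^{12})+D(\kappa^{23})$ for all $\kappa\in M_+(J^3)$.

By the Borel isomorphism theorem [5, Theorem 15.6], $J$ is isomorphic to $[0,1]$, to $\{0,1,\frac12,\frac13,\dots\}$, or to a finite set. So we may fix a compact metrizable topology on $J$ with the given Borel sets. Any such topology will do.

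**Theorem 1.** *For symmetric $\sigma,\psi\in M_+(J^2)$, the following are equivalent.*

- (i) *There is a multicommodity flow $F$ for $\sigma$ with $\varphi_F\le\psi$.*
- (ii) *There are multicommodity flows for $\sigma$ with arbitrarily small overload over $\psi$.*
- (iii) *$D(\sigma)\le D(\psi)$ for every metrical functional $D$.*
- (iv) *$\sigma(d)\le\psi(d)$ for every bounded Borel pseudometric $d$ on $J$.*
- (v) *$\sigma(d)\le\psi(d)$ for every continuous pseudometric $d$ on $J$.*

### Previous results

For finite $J$, this is the theorem of Iri [3] and Onaga–Kakusho [8]; see also Shahrokhi–Matula [10].

The equivalence (ii)⇔(iii) is Lovász's Multicommodity Flow Theorem for Measures [6, Theorem 5.2]. His is the only earlier proof I know. Yu, Zhang and Zhou [13] have since extended the single-commodity part of [6] to submodular flows.

Lovász left open whether the overload is needed, and expected that it is. He also noted that (iv) could replace (iii) if his Conjecture 1, on representing metrical functionals by pseudometrics, were true. He announced that conjecture for measures defined by graphons and graphings.

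### What is new

1. **A simpler proof of both directions of Lovász's theorem.** It uses no result of [6]. Besides the isomorphism theorem, it needs only the Hahn–Banach, Riesz representation, Lebesgue–Radon–Nikodym and disintegration theorems.
2. **The equivalence with (i), (iv) and (v).** This takes no extra work, and it shows that the overload is unnecessary.
3. **A proof of Conjecture 1 of [6]** (Corollary 2 below).

The whole proof of Theorem 1 is in Section 2. Section 3 compares it with the original.

## 2. Proof of Theorem 1

The implications (i)⇒(ii) and (iv)⇒(v) are trivial. If $d$ is a bounded Borel pseudometric, then $\mu\mapsto\mu(d)$ is metrical, so (iii)⇒(iv). Two implications remain.

### Necessity: (ii)⇒(iii)

Let $D$ be metrical. For $\mu\ge0$, apply (c) to the image of $\mu$ under $(x,y)\mapsto(x,y,x)$. By (a) and (b) this gives $0\le 2D(\mu)$, so $D$ is monotone.

Let $F$ have overload less than $\varepsilon$. Label each edge with the destination of the commodity using it, by setting
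$$\kappa=\int\varphi_{st}\times\delta_t\;d\sigma(s,t)\in M_+(J^3).$$
Then $\kappa^{12}=\varphi_F$, and
$$\kappa^{13}-\kappa^{23}=\int(\delta_s-\delta_t)\times\delta_t\;d\sigma(s,t)=\sigma-\int\delta_{(t,t)}\,d\sigma(s,t).$$
The last integral is a measure on the diagonal. By (a), (c) and monotonicity,
$$D(\sigma)=D(\kappa^{13})-D(\kappa^{23})\le D(\kappa^{12})=D(\varphi_F)\le D(\psi)+\varepsilon\|D\|.$$
Let $\varepsilon\to0$. ∎

### Sufficiency: (v)⇒(i)

We read a point $(x,y,s,t)\in J^4$ as the edge $(x,y)$ used by the commodity $(s,t)$.

**Step 1: a measure on $J^4$.** For $h$ in the space $C(J^4)$ of continuous real functions, put
$$\bar h(x,y)=\max_{s,t}\,h(x,y,s,t)_+,\qquad p(h)=\psi(\bar h).$$
The function $\bar h$ is continuous because $h$ is uniformly continuous. The functional $p$ is sublinear.

Let $V\subseteq C(J^4)$ be the subspace of all functions of the form
$$\nabla f(x,y,s,t)=f(x,s,t)-f(y,s,t),\qquad f\in C(J^3).$$
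Define a linear functional on $V$ by
$$L(h)=\int h(s,t,s,t)\,d\sigma(s,t).$$

Every $h\in V$ satisfies $h(x,x,s,t)=0$ and
$$h(x,z,s,t)=h(x,y,s,t)+h(y,z,s,t).$$
So $\bar h$ vanishes on the diagonal and satisfies the triangle inequality. Hence $d(x,y)=\frac12\big(\bar h(x,y)+\bar h(y,x)\big)$ is a continuous pseudometric. By (v) and the symmetry of $\sigma$ and $\psi$,
$$L(h)\le\sigma(\bar h)=\sigma(d)\le\psi(d)=\psi(\bar h)=p(h).$$

By Hahn–Banach, $L$ extends to a linear functional $\Phi\le p$ on $C(J^4)$. If $h\le0$, then $\Phi(h)\le p(h)=0$. Thus $\Phi$ is positive, and by the Riesz theorem it is a measure in $M_+(J^4)$.

Taking $h(x,y,s,t)=\ell(x,y)$ gives $\Phi^{12}(\ell)\le\psi(\ell)$ for every continuous $\ell\ge0$. Therefore
$$\Phi^{12}\le\psi.\tag{1}$$
Since $\Phi$ extends $L$,
$$\Phi(\nabla f)=\int\big(f(s,s,t)-f(t,s,t)\big)\,d\sigma(s,t)\tag{2}$$
for all continuous $f$. Each side of (2) is the integral of $f$ against a finite signed measure on the compact metrizable space $J^3$. These two measures must coincide, so (2) holds for all bounded Borel $f$.

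**Step 2: splitting $\Phi$ into commodities.** By the disintegration theorem [4, Theorem 6.3], there are probability measures $\theta_{st}$ on $J^2$, Borel in $(s,t)$, such that
$$\Phi(T\times U)=\int_U\theta_{st}(T)\,d\Phi^{34}(s,t)$$
for all Borel $T,U\subseteq J^2$.

By the Lebesgue–Radon–Nikodym theorem, there is a Borel set $G\subseteq J^2$ of full $\sigma$-measure on which $\Phi^{34}$ has a finite Borel density $w\ge0$ with respect to $\sigma$. Set $w=0$ off $G$, and put $\varphi_{st}=w(s,t)\theta_{st}$. Then
$$\int_U\varphi_{st}(T)\,d\sigma(s,t)=\Phi\big(T\times(U\cap G)\big).\tag{3}$$
Taking $U=J^2$ and using (1), we see that the load of this family is at most $\psi$.

For Borel $A\subseteq J$, put $f(x,s,t)=\mathbf 1_A(x)\mathbf 1_{U\cap G}(s,t)$ in (2). By (3),
$$\int_U(\varphi_{st}^1-\varphi_{st}^2)(A)\,d\sigma(s,t)=\int_U(\delta_s-\delta_t)(A)\,d\sigma(s,t).$$
As $U$ is arbitrary, the integrands agree $\sigma$-almost everywhere. Let $A$ run through a countable algebra generating the Borel sets. It follows that $\varphi_{st}^1-\varphi_{st}^2=\delta_s-\delta_t$ for all $(s,t)$ outside a single $\sigma$-null Borel set. On that set, redefine $\varphi_{st}=\delta_{(s,t)}$. The load is unchanged, and (i) holds. ∎

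## 3. Comparison with the original proof

**Necessity.** The proof in [6] first decomposes acyclic flows into walks (Theorem 4.17 there), by analysing a stopped Markov chain. It then shortcuts the walks by induction (Lemma 5.1). Here the single measure $\kappa$ replaces both steps, and no walks occur.

**Sufficiency.** The proof in [6] has the following stages:

- separation of neighbourhoods of three convex sets in $M(J^4)$ (Lemma 3.4);
- two factorizations through operators with closed range (Proposition 3.5);
- a proof that a functional defined by a supremum is linear (Lemma 3.7);
- a gluing of measures on $J^5$, to verify (c) for that functional;
- a repair of the resulting approximate solution.

Step 1 replaces all five. We apply Hahn–Banach to functions instead of measures, so the functional it produces is already the desired flow. The supremum over commodities becomes a pointwise maximum, for which the triangle inequality is immediate.

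**Credit.** The encoding by a measure on $J^4$ and the routine Step 2 follow [6]. The functions $f(\cdot,s,t)$ are the node potentials of the usual finite linear programming dual. Constructing measures by dominated extension is classical; see Strassen [11] and, for single-commodity flows in infinite networks, Fuchssteiner [2] and Neumann [7]. For the textbook theorems used above, see [1, 4, 5].

## 4. Lovász's conjecture on metrical functionals

**Corollary 2** (Conjecture 1 of [6]). *Let $D$ be metrical and let $\psi\in M_+(J^2)$. There is a Borel pseudometric $d\le\|D\|$ on $J$ such that $D(\mu)=\mu(d)$ for every $\mu\in M(J^2)$ with $\mu\ll\psi$.*

*Proof.* The map $u\mapsto D(u\psi)$ is a linear functional on $L^1(\psi)$ of norm at most $\|D\|$. So there is a Borel function $g$ with $|g|\le\|D\|$ and $D(\mu)=\mu(g)$ for all $\mu\ll\psi$.

We claim that $g$ lies in the $L^1(\psi)$-closure of the convex cone $P$ of continuous pseudometrics. If not, Hahn–Banach separation gives a bounded Borel function $u$ with
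$$\psi(ug)<0\le\psi(u\rho)\qquad\text{for all }\rho\in P.$$
The symmetric signed measure $\nu=u\psi+(u\psi)^*$ then satisfies $D(\nu)<0$ and $\nu(\rho)\ge0$ for all $\rho\in P$. Its Jordan parts are symmetric, by uniqueness of the Jordan decomposition. So (v) holds with demand $\nu_-$ and capacity $\nu_+$. Theorem 1 gives $D(\nu_-)\le D(\nu_+)$, contradicting $D(\nu)<0$.

By the claim, some sequence $\rho_n\in P$ converges to $g$ $\psi$-almost everywhere. Put
$$d=\min\Big(\|D\|,\ \limsup_{n\to\infty}\rho_n\Big).$$
Upper limits and truncation by a nonnegative constant preserve the pseudometric axioms. So $d$ is a Borel pseudometric on all of $J$, and $d=g$ $\psi$-almost everywhere. ∎

Upper limits of pseudometrics are used in the same way in [12]. For product measures, Petrov and Zatitskiy [9] proved the related result that an almost-everywhere pseudometric can be corrected to a true one.

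Lovász also asked whether a single pseudometric can always represent $D$ on all of $M(J^2)$. As he expected, it cannot.

**Example.** Let $J=[0,1]$. Let $N(\nu)=\nu(J)-\sum_x\nu(\{x\})$, a positive bounded linear functional on $M(J)$. For $\mu\in M(J^2)$, let $\mu_0$ be its restriction to the complement of the diagonal, and set $D(\mu)=N(\mu_0^1+\mu_0^2)$.

Properties (a) and (b) are clear. For (c), integrate the inequality of measures
$$\mathbf 1_{x\ne z}(\delta_x+\delta_z)\le\mathbf 1_{x\ne y}(\delta_x+\delta_y)+\mathbf 1_{y\ne z}(\delta_y+\delta_z)$$
against $\kappa$ and apply $N$. Since $D$ vanishes on every point mass, a representing function would be identically zero. But $D$ takes the value $2$ on Lebesgue measure on $J^2$.

## 5. Complements

Nothing in this section is needed for the results above.

### The circulation theorem

The same method proves the other basic existence theorem of [6], the measure version of Hoffman's theorem. Lovász derives his max-flow min-cut and supply–demand theorems from it. A *circulation* is a finite signed measure $\mu$ on $J^2$ with $\mu^1=\mu^2$. Here $J$ may be any measurable space.

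**Theorem 3** ([6, Theorem 4.4]). *Let $\alpha,\beta$ be finite signed measures on $J^2$. There is a circulation $\mu$ with $\alpha\le\mu\le\beta$ if and only if $\alpha\le\beta$ and $\alpha(A^c\times A)\le\beta(A\times A^c)$ for every measurable $A\subseteq J$.*

*Proof.* Necessity holds because every circulation satisfies $\mu(A^c\times A)=\mu(A\times A^c)$.

For sufficiency, define a sublinear functional on the bounded measurable functions on $J^2$ by
$$p(h)=\alpha(h)+(\beta-\alpha)(h_+)=\beta(h_+)-\alpha(h_-).$$
Suppose $h(x,y)=f(x)-f(y)$ with $f$ bounded and measurable, and let $A_r=\{f>r\}$. By Fubini's theorem,
$$p(h)=\int_{\mathbb R}\big(\beta(A_r\times A_r^c)-\alpha(A_r^c\times A_r)\big)\,dr\ge0.$$
So the zero functional on the subspace of such $h$ extends to a linear functional $\Lambda\le p$.

Put $\mu(S)=\Lambda(\mathbf 1_S)$. Applying $\Lambda\le p$ to $\pm\mathbf 1_S$ gives $\alpha\le\mu\le\beta$. The finitely additive set function $\mu-\alpha$ lies between $0$ and the finite measure $\beta-\alpha$, so it is countably additive. Finally, taking $f=\mathbf 1_A$ gives $\mu^1(A)=\mu^2(A)$. ∎

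### Directed networks

Theorem 1 holds for non-symmetric $\sigma$ and $\psi$ after two changes. Drop symmetry from the definition of a pseudometric, and replace (b) by the condition that $D\ge0$ on $M_+(J^2)$. The proof is the same, with $d=\bar h$ in Step 1.

### Optional normalizations

Lovász remarks that one may also require $\varphi_{ts}=\varphi_{st}^*$, and that each $\varphi_{st}$ be *acyclic*, meaning that it dominates no nonzero nonnegative circulation. Our necessity proof needs neither condition. Both can be imposed in (i), as follows.

The measures $\Phi\ge0$ satisfying (1) and (2) form a weak\*-compact set, so one of them has least mass. Every flow as in (i) gives a member $\int\varphi_{st}\times\delta_{(s,t)}\,d\sigma$ of this set, of mass $\|\varphi_F\|$. Hence Step 2, applied to the minimizer, yields a flow as in (i) with $\|\varphi_F\|$ minimum. Replacing $\varphi_{st}$ by $\frac12(\varphi_{st}+\varphi_{ts}^*)$ gives the symmetry condition and preserves feasibility and minimality.

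Let $B$ be the set of pairs $(s,t)$ for which $\varphi_{st}$ dominates a nonzero nonnegative circulation. This is a Borel relation between pairs and circulations, since it can be tested on a countable algebra. So $B$ is analytic, and the Jankov–von Neumann theorem [5, Theorem 18.1] selects such a circulation $\sigma$-measurably on $B$.

If $\sigma(B)>0$, the selection is Borel on some Borel subset of positive measure. Subtracting it there would decrease $\|\varphi_F\|$. Hence $B$ lies in a symmetric $\sigma$-null Borel set. On that set, take $\varphi_{st}=\delta_{(s,t)}$ for $s\ne t$ and $\varphi_{ss}=0$.
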